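\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assn}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\tuo}{\mathsf{out}^{-1}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\by}[1]{\text{/\!/ #1}}
\allowdisplaybreaks

\begin{document}

\title{Unguarded Recursion on Coinductive Resumptions by Factorization}
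\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coinductive generalized resumption transformer turns a monad of base
effects into a monad of possibly infinite processes. Goncharov, Rauch,
Schr\"oder and Jakob proved that if the base monad is a complete Elgot monad,
then its iteration operator extends uniquely to the transformed monad. We give
a short and self-contained proof of this theorem, under the original
assumptions and including strength. Every recursive definition factors into a
definition over the base monad and a guarded substitution, and its solution can
be computed from any such factorization. Each law of iteration then follows in
a few lines from a suitable choice of factorization. We also obtain a short
proof of the universal property of the transformer.
\end{abstract}

\maketitle

\section{Introduction}

In the monadic approach to computational effects~\cite{Moggi91}, a program from
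$X$ to $Y$ is a morphism $X\to TY$, and the body of a loop is a morphism
$f\colon X\to T(Y+X)$. A \emph{complete Elgot monad} assigns to every such $f$
a solution $f^\dagger\colon X\to TY$, subject to the usual laws of
iteration~\cite{BloomEsik93,SimpsonPlotkin00,AMV10}. To model processes that
also perform actions from a signature functor~$\Sigma$, one passes from $T$ to
the final coalgebras
\[
  T_\Sigma X=\nu Z.\,T(X+\Sigma Z).
\]
These form the \emph{coinductive generalized resumption monad}, in which
definitions have unique solutions as long as they are \emph{guarded}, that is,
make recursive calls only after an action~\cite{Uustalu03,PirogGibbons14}.

The central theorem of Goncharov, Rauch, Schr\"oder and Jakob~\cite{GRSJ18}
deals with arbitrary definitions: \emph{if $T$ is a complete Elgot monad, then
$T_\Sigma$ has exactly one complete Elgot monad structure extending that
of~$T$}. Their proof transforms each $f$ into a guarded morphism
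$\diamondsuit f$, and then calculates how this transformation interacts with
each law. The calculations are long, and the codiagonal law needs four
successive cases. A more structured proof was later given by Goncharov,
Schr\"oder, Rauch and Pir\'og~\cite[Corollary~5.11]{GSRP19}. It rests on an
axiomatic theory of guardedness, its extension to parametrized monads, and a
representation of Elgot monads as retracts of auxiliary resumption monads with
a delay operation.

The proof given here needs no auxiliary monads and no case distinction. In the
Kleisli category of $T_\Sigma$, we write a definition as
\[
  f=[g,\inr]\cdot u
\]
where $u$ comes from $T$ and $g$ is guarded. We solve $f$ by solving the
guarded definition $g\cdot u^\dagger$. One such factorization appears
in~\cite{GRSJ18}, where it is used to prove uniqueness of the operator. Our
proof rests on the fact that $g\cdot u^\dagger$ \emph{does not depend on the
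factorization} (Lemma~\ref{lem:fact}). Each construction occurring in the laws
of iteration turns a suitable factorization into another one in an evident way.
This includes iteration itself, which is why the codiagonal law becomes easy.
The verification of the laws is then plain Kleisli algebra, without
coinduction. The strategy has precursors in the extension theorems for
iteration theories~\cite{BloomEsik93,EsikHajgato11}; see
Section~\ref{sec:related}.

We assume only elementary category theory, including Lambek's lemma. In
particular, we prove the two facts that serve as input to the original
argument, namely that $T_\Sigma$ is a strong monad and that guarded definitions
have unique solutions.

Section~\ref{sec:example} shows the idea on an example.
Sections~\ref{sec:prelim}--\ref{sec:resumptions} supply notation and
background. The main theorem is proved in Section~\ref{sec:main}. In
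Section~\ref{sec:sums} we apply the same tools to the second result
of~\cite{GRSJ18}, the universal property of $T_\Sigma$.
Sections~\ref{sec:related} and~\ref{sec:concl} contain a comparison with
earlier work and closing remarks.

\section{Example: Unguarded Process Definitions}\label{sec:example}

Let $T$ be the countable powerset monad, with least solutions, and let
$\Sigma X=A\times X$. The elements of $T_\Sigma X$ are countably branching
processes with actions in $A$. The following variant of an example
in~\cite{GRSJ18} is unguarded:
\[
  x_k=a_k.x_0+x_{k+1}\qquad(k\in\mathbb N).
\]
By naming the guarded subterms, we split it into a system $u$ without actions
and a guarded substitution $g$:
\[
  u\colon\quad x_k=z_k+x_{k+1},\qquad\qquad g\colon\quad z_k=a_k.x_0 .
\]
The base monad solves $u$ by $x_k=\sum_{j\ge k}z_j$. Substituting $g$ gives the
guarded system $x_k=\sum_{j\ge k}a_j.x_0$, which has a unique solution. We
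could have introduced other names, for instance two names for the same subterm.
Lemma~\ref{lem:fact} says that such choices never affect the resulting guarded
system.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\BC$ is a \emph{distributive category}: it has finite products and
coproducts, and the canonical morphism
$C\times X+C\times Y\to C\times(X+Y)$ has an inverse $\dist$. Composition in
$\BC$ is written as juxtaposition.

A \emph{strong functor} $F$ comes with a natural transformation
$\rho\colon C\times FX\to F(C\times X)$ such that
\begin{equation}\label{eq:str12}
  (F\snd)\rho=\snd,\qquad (F\assoc)\rho=\rho(\id\times\rho)\assoc,
\end{equation}
where $\assoc\colon(C\times D)\times X\to C\times(D\times X)$. A natural
transformation $\upsilon$ between strong functors is \emph{strong} if
$\upsilon\rho=\rho(\id\times\upsilon)$. A \emph{strong monad} is a Kleisli
triple $(R,\eta,(-)^\star)$ with a strength $\tau$ that also satisfies
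\begin{equation}\label{eq:str34}
  \tau(\id\times\eta)=\eta,\qquad
  (\tau(\id\times f))^\star\tau=\tau(\id\times f^\star).
\end{equation}
A \emph{strong monad morphism} is a strong natural transformation $\sigma$ with
$\sigma\eta=\eta$ and $\sigma f^\star=(\sigma f)^\star\sigma$.

We calculate mostly in Kleisli categories. We write $f\colon X\to_R Y$ for
$f\colon X\to RY$ regarded as a morphism of the Kleisli category $\BC_R$, and
$g\cdot f=g^\star f$ for Kleisli composition. Juxtaposition binds more tightly
than the dot. A morphism $h\colon X\to Y$ of $\BC$ gives a \emph{pure} morphism
$\eta h\colon X\to_R Y$, which we again denote by $h$. With this convention,
$\BC_R$ has identities $\id$, coproduct injections $\inl,\inr$, copairs $[f,g]$
and sums $f+g=[\inl\cdot f,\inr\cdot g]$.

Put $C\otimes f=\tau(\id\times f)\colon C\times X\to_R C\times Y$.
By~\eqref{eq:str34}, $C\otimes(-)$ is an endofunctor of $\BC_R$ that agrees
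with $C\times(-)$ on pure morphisms. Hence
\begin{equation}\label{eq:tensor}
  C\otimes[f,g]=[C\otimes f,C\otimes g]\cdot\dist .
\end{equation}
A strong monad morphism $\sigma$ induces a functor $f\mapsto\sigma f$ between
Kleisli categories. This functor fixes objects and pure morphisms, and commutes
with copairing and with $C\otimes(-)$.

\section{Complete Elgot Monads}\label{sec:elgot}

The following is the definition of~\cite{GRSJ18} in Kleisli notation. We write
$\nabla=[\id,\inr]\colon(Y+X)+X\to Y+X$.

\begin{defi}[Complete Elgot monads]
A \emph{complete Elgot monad} is a strong monad $R$ with an operator sending
each $f\colon X\to_R Y+X$ to some $f^\dagger\colon X\to_R Y$, subject to:
\begin{itemize}
\item \emph{fixpoint:} $f^\dagger=[\id,f^\dagger]\cdot f$;
\item \emph{naturality:} $k\cdot f^\dagger=((k+\id)\cdot f)^\dagger$ for
  $k\colon Y\to_R Y'$;
\item \emph{codiagonal:} $f^{\dagger\dagger}=(\nabla\cdot f)^\dagger$ for
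  $f\colon X\to_R(Y+X)+X$;
\item \emph{uniformity:} if $h\colon X'\to X$ is pure and
  $f\cdot h=(\id+h)\cdot f'$, then $f^\dagger\cdot h=(f')^\dagger$;
\item \emph{strength:} $C\otimes f^\dagger=(\dist\cdot(C\otimes f))^\dagger$.
\end{itemize}
A \emph{morphism} of complete Elgot monads is a strong monad morphism $\sigma$
such that $\sigma f^\dagger=(\sigma f)^\dagger$ for all $f$.
\end{defi}

\begin{lem}\label{lem:twostep}
In a complete Elgot monad $R$, all $u\colon X\to_R Z+X$ and
$g\colon Z\to_R Y+X$ satisfy
$([g,\inr]\cdot u)^\dagger=(g\cdot u^\dagger)^\dagger$.
\end{lem}
\begin{proof}
Since $[g,\inr]=\nabla\cdot(g+\id)$, the codiagonal law turns the left-hand
side into $((g+\id)\cdot u)^{\dagger\dagger}$. Now apply naturality.
\end{proof}

\section{The Coinductive Resumption Monad}\label{sec:resumptions}

The results of this section are known~\cite{Uustalu03,GMR16,GRSJ18} and do not
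involve iteration in~$T$.

\begin{assn}\label{asm}
Let $T$ be a strong monad on $\BC$ with strength $\tau$, and let $\Sigma$ be a
strong endofunctor with strength $\rho$. For every object $X$, the functor
$T(X+\Sigma(-))$ has a final coalgebra
$\out\colon T_\Sigma X\to T(X+\Sigma T_\Sigma X)$. We abbreviate $T_\Sigma$
to~$M$.
\end{assn}

For $f\colon Z\to MY$ put $\hat f=\out\,f\colon Z\to_T Y+\Sigma MY$. By
Lambek's lemma, $f\mapsto\hat f$ is a bijection. Finality says that for each
$c\colon Z\to_T Y+\Sigma Z$ there is exactly one $h\colon Z\to MY$, written
$\coit c$, with $\hat h=(\id+\Sigma h)\cdot c$. We need the usual strengthening
of this principle to primitive corecursion.

\begin{lem}\label{lem:corec}
For $c\colon Z\to_T V+\Sigma Z$ and $k\colon V\to MY$, there is exactly one
$h\colon Z\to MY$ such that $\hat h=[\hat k,\inr\,\Sigma h]\cdot c$.
\end{lem}
\begin{proof}
Let $j=\id+\Sigma\inl\colon Y+\Sigma MY\to Y+\Sigma(MY+Z)$, and give $MY+Z$ the
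coalgebra structure
$[\,j\cdot\out,\;[j\cdot\hat k,\inr\,\Sigma\inr]\cdot c\,]$. Then
$[h_0,h]\colon MY+Z\to MY$ is a coalgebra morphism iff
\[
  \hat h_0=(\id+\Sigma h_0)\cdot\out
  \quad\text{and}\quad
  \hat h=[(\id+\Sigma h_0)\cdot\hat k,\inr\,\Sigma h]\cdot c .
\]
The first equation says that $h_0=\id$, and the second is then the required
one.
\end{proof}

Define
\begin{align*}
  \eta^\nu&=\tuo\,\eta\,\inl\colon X\to MX, &
  \op&=\tuo\,\eta\,\inr\colon\Sigma MX\to MX,\\
  \alpha&=\tuo\,\out^\star\colon TMX\to MX, &
  \ext&=\tuo\,T\inl=\alpha\,T\eta^\nu\colon TX\to MX .
\end{align*}

\begin{prop}\label{prop:monad}
$M$ is a strong monad with unit $\eta^\nu$. The Kleisli lifting $k^\sharp$ of
$k\colon X\to MY$ and the strength $\tau^\nu$ are the unique solutions of
\begin{align}
  \out\,k^\sharp&=[\hat k,\inr\,\Sigma k^\sharp]\cdot\out,\label{eq:lift}\\
  \out\,\tau^\nu&=(\id+\Sigma\tau^\nu)\cdot(\id+\rho)\cdot\dist\cdot
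  (C\otimes\out).\label{eq:strength}
\end{align}
Moreover, $\ext\colon T\to M$ is a strong monad morphism.
\end{prop}
\begin{proof}
Call $h\colon C\times MX\to MY$ a \emph{homomorphism} if
\begin{equation}\label{eq:hom}
  h(\id\times\alpha)=\alpha(Th)\tau
  \quad\text{and}\quad
  h(\id\times\op)=\op(\Sigma h)\rho .
\end{equation}
We claim that for each $k\colon C\times X\to MY$ there is exactly one
homomorphism $h$ with $h(\id\times\eta^\nu)=k$.

Since $\alpha\,T[\eta^\nu,\op]\,\out=\id$, the first equation
of~\eqref{eq:hom} implies $\hat h=\hat l\cdot(C\otimes\out)$ for
$l=h(\id\times[\eta^\nu,\op])$. Conversely, if
$\hat h=\hat l\cdot(C\otimes\out)$ for some $l$, then~\eqref{eq:str34} yields
both $l=h(\id\times[\eta^\nu,\op])$ and the first equation of~\eqref{eq:hom}.
The two remaining conditions on $h$ say that
$l=[k,\op(\Sigma h)\rho]\,\dist$. Thus $h$ is a homomorphism extending $k$ iff
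\[
  \hat h=[\hat k,\inr\,\Sigma h]\cdot(\id+\rho)\cdot\dist\cdot(C\otimes\out),
\]
and the claim follows from Lemma~\ref{lem:corec}.

For $C=1$, homomorphisms are just morphisms $MX\to MY$ that commute with
$\alpha$ and $\op$, and the extension of $k$ is the unique solution $k^\sharp$
of~\eqref{eq:lift}. These homomorphisms include identities and are closed under
composition, so uniqueness of extensions gives the monad laws.

The extension of $\eta^\nu\colon C\times X\to M(C\times X)$ is the unique
solution $\tau^\nu$ of~\eqref{eq:strength}; in particular
$\tau^\nu(\id\times\eta^\nu)=\eta^\nu$. By naturality and~\eqref{eq:str12} for
$\tau$ and $\rho$, the projection $\snd$ is a homomorphism, and if $h,h'$ are
homomorphisms then so are $h'(\id\times h)\assoc$ and
$k_1^\sharp h(q\times k_2^\sharp)$, for all $q,k_1,k_2$ of matching types.
Hence both sides of each of
\begin{align*}
  \tau^\nu(q\times Mp)&=M(q\times p)\tau^\nu, &
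  (M\snd)\tau^\nu&=\snd,\\
  (M\assoc)\tau^\nu&=\tau^\nu(\id\times\tau^\nu)\assoc, &
  (\tau^\nu(\id\times k))^\sharp\tau^\nu&=\tau^\nu(\id\times k^\sharp)
\end{align*}
are homomorphisms. They are equal because precomposing with
$\id\times\eta^\nu$ turns both sides into $\eta^\nu(q\times p)$,
$\eta^\nu\snd$, $\eta^\nu\assoc$ and $\tau^\nu(\id\times k)$, respectively.

Finally, $\ext\,\eta=\eta^\nu$, and~\eqref{eq:hom} gives
$(\ext\,u)^\sharp\ext=\alpha\,T(\ext\,u)=\ext\,u^\star$ and
$\tau^\nu(\id\times\ext)=\alpha(T\eta^\nu)\tau=\ext\,\tau$.
\end{proof}

We call the morphisms of $\BC_T$ \emph{base morphisms}. When a base morphism
$u$ occurs in an expression in $\BC_M$, it stands for $\ext\,u$. By
Proposition~\ref{prop:monad}, this is compatible with composition, copairing
and $C\otimes(-)$. We regard $\op$ as a morphism $\Sigma MX\to_M X$. For $f,k$
in $\BC_M$ and $u$ in $\BC_T$ we have
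\begin{align}
  \widehat{f\cdot u}&=\hat f\cdot u, &
  f&=[\id,\op]\cdot\hat f,\label{eq:hat}\\
  k\cdot\op&=\op\cdot\Sigma k^\sharp, &
  C\otimes\op&=\op\cdot(\Sigma\tau^\nu)\rho.\label{eq:op}
\end{align}
The first equation follows from~\eqref{eq:lift}, and it implies the second
because $\widehat{[\id,\op]}=\id$. The last two are instances
of~\eqref{eq:hom}.

\begin{defi}[Guardedness]
A morphism $g\colon Z\to_M Y+X$ is \emph{guarded} if
$\hat g=(\inl+\id)\cdot v$ for some $v\colon Z\to_T Y+\Sigma M(Y+X)$.
By~\eqref{eq:hat}, this is equivalent to $g=\gamma\cdot v$, where
\[
  \gamma=[\inl,\op]\colon Y+\Sigma M(Y+X)\to_M Y+X .
\]
\end{defi}

\begin{lem}\label{lem:guard}
\leavevmode
\begin{enumerate}
\item Guarded morphisms are closed under copairing and under precomposition
  with base morphisms.
\item Every morphism into $Y+X$ of the form $k\cdot\op$ or $\inl\cdot k$ is
  guarded.
\item If $g$ is guarded, then so are $(k+l)\cdot g$ and
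  $\dist\cdot(C\otimes g)$, for all $k$, $l$ and $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is immediate. For (2), note that $\inl=\gamma\cdot\inl$ and
$\op=\gamma\cdot\inr$ are guarded. By (1), so are
$k\cdot\op=\op\cdot\Sigma k^\sharp$ and then
$\inl\cdot k=[\inl,\inl\cdot\op]\cdot\hat k$. For (3), we may assume
$g=\gamma$ by (1). Then apply (1) and (2) to
\[
  (k+l)\cdot\gamma=[\inl\cdot k,(k+l)\cdot\op],\qquad
  \dist\cdot(C\otimes\gamma)
  =[\inl,\dist\cdot\op\cdot(\Sigma\tau^\nu)\rho]\cdot\dist.\qedhere
\]
\end{proof}

\begin{lem}[Guarded iteration]\label{lem:unique}
Let $g=\gamma\cdot v\colon X\to_M Y+X$ be guarded. Then exactly one
$s\colon X\to_M Y$ satisfies $s=[\id,s]\cdot g$. For this $s$, we have
$[\id,s]^\sharp=\coit([[\inl,v],\inr]\cdot\out)$.
\end{lem}
\begin{proof}
For $s\colon X\to_M Y$ and $h\colon M(Y+X)\to MY$ put
\[
  \Phi(s)=[\id,s]^\sharp,\qquad \Psi(h)=[\id,\op\cdot\Sigma h]\cdot v .
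\]
By~\eqref{eq:op}, $[\id,s]\cdot g=\Psi\Phi(s)$. The maps $\Phi$ and $\Psi$
restrict to mutually inverse bijections between the fixpoints of $\Psi\Phi$ and
those of $\Phi\Psi$. Since~\eqref{eq:lift} determines Kleisli liftings
uniquely, $h=\Phi\Psi(h)$ holds iff
\[
  \hat h=[[\inl,(\id+\Sigma h)\cdot v],\inr\,\Sigma h]\cdot\out
        =(\id+\Sigma h)\cdot[[\inl,v],\inr]\cdot\out .
\]
By finality, the only such $h$ is $\coit([[\inl,v],\inr]\cdot\out)$.
\end{proof}

\section{Iteration by Factorization}\label{sec:main}

We now come to the main theorem of~\cite{GRSJ18}. We write $\dagger$ for
iteration in $T$ and $\ddagger$ for iteration in $M=T_\Sigma$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{asm}, let $T$ be a complete Elgot monad.
\begin{enumerate}
\item There is exactly one operator $\ddagger$ that makes $T_\Sigma$ a complete
  Elgot monad and extends $\dagger$, in the sense that
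  $(\ext\,u)^\ddagger=\ext\,u^\dagger$ for all $u\colon X\to T(Y+X)$.
  Equivalently, $\out\,f=(T\inl)u$ implies
  $\out\,f^\ddagger=(T\inl)u^\dagger$.
\item If $f\colon X\to T_\Sigma(Y+X)$ is guarded, then $f^\ddagger$ is the only
  morphism $s$ with $s=[\id,s]\cdot f$.
\end{enumerate}
\end{thm}

The proof uses one new notion and one lemma about it.

\begin{defi}[Factorization]
A \emph{factorization} of $f\colon X\to_M Y+X$ is a pair $(g,u)$ of a guarded
morphism $g\colon Z\to_M Y+X$ and a base morphism $u\colon X\to_T Z+X$, for
some object $Z$, such that $f=[g,\inr]\cdot u$.
\end{defi}

\begin{lem}\label{lem:fact}
Every $f\colon X\to_M Y+X$ has a factorization $(g,u)$, and the guarded
morphism $g\cdot u^\dagger$ depends only on $f$. More generally, let $(g,u)$
and $(g',u')$ be any factorizations of $f$ and of $f'\colon X'\to_M Y+X'$, and
let $h\colon X'\to X$ be pure. Then
\begin{equation}\label{eq:fact}
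  f\cdot h=(\id+h)\cdot f'
  \quad\text{implies}\quad
  g\cdot u^\dagger\cdot h=(\id+h)\cdot g'\cdot(u')^\dagger .
\end{equation}
\end{lem}
\begin{proof}
The morphism $\widehat{[\gamma,\inr]}$ is the pure isomorphism
\[
  (Y+\Sigma M(Y+X))+X\;\cong\;(Y+X)+\Sigma M(Y+X)
\]
that exchanges the last two summands. By~\eqref{eq:hat}, every morphism of
$\BC_M$ into $Y+X$ therefore has the form $[\gamma,\inr]\cdot w$ for a
\emph{unique} base morphism $w$. In particular, $f$ has a factorization
$(\gamma,w)$.

For~\eqref{eq:fact}, use Lemma~\ref{lem:guard}(3) to write $g=\gamma\cdot v$
and $(\id+h)\cdot g'=\gamma\cdot v'$ with base morphisms $v,v'$. The premise
becomes
\[
  [\gamma,\inr]\cdot(v+\id)\cdot u\cdot h
  =[\gamma,\inr]\cdot(\id+h)\cdot(v'+\id)\cdot u' .
\]
Cancelling $[\gamma,\inr]$ leaves an equation in $\BC_T$, from which uniformity
and naturality in $T$ give $v\cdot u^\dagger\cdot h=v'\cdot(u')^\dagger$.
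Composing with $\gamma$ yields the conclusion. Independence of the
factorization is the case $f'=f$, $h=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:fact} and~\ref{lem:unique}, we can define $f^\ddagger$ so
that, for \emph{every} factorization $(g,u)$ of $f$ and every
$s\colon X\to_M Y$,
\begin{equation}\label{eq:def}
  s=f^\ddagger\quad\Longleftrightarrow\quad s=[\id,s]\cdot g\cdot u^\dagger .
\end{equation}
Except in the item on the codiagonal law, $(g,u)$ is a factorization of
$f\colon X\to_M Y+X$, and $s=f^\ddagger$. All claims of guardedness are
instances of Lemma~\ref{lem:guard}.

\medskip\noindent\emph{Fixpoint.} By the fixpoint law in $T$
and~\eqref{eq:def},
\[
  s=[\id,s]\cdot g\cdot[\id,u^\dagger]\cdot u
   =[[\id,s]\cdot g,\,s]\cdot u
   =[\id,s]\cdot f .
\]
Together with Lemma~\ref{lem:unique}, this also proves clause (2).

\medskip\noindent\emph{Naturality.} The pair $((k+\id)\cdot g,u)$ is a
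factorization of $(k+\id)\cdot f$, and
\[
  k\cdot s=k\cdot[\id,s]\cdot g\cdot u^\dagger
          =[\id,k\cdot s]\cdot(k+\id)\cdot g\cdot u^\dagger .
\]
Hence $k\cdot s=((k+\id)\cdot f)^\ddagger$.

\medskip\noindent\emph{Uniformity.} Let $f\cdot h=(\id+h)\cdot f'$ with $h$
pure, and let $(g',u')$ be a factorization of $f'$. By~\eqref{eq:fact},
\[
  s\cdot h=[\id,s]\cdot g\cdot u^\dagger\cdot h
          =[\id,s\cdot h]\cdot g'\cdot(u')^\dagger .
\]
Hence $s\cdot h=(f')^\ddagger$.

\medskip\noindent\emph{Strength.} Put $g'=\dist\cdot(C\otimes g)$ and
$u'=\dist\cdot(C\otimes u)$. By~\eqref{eq:tensor}, $(g',u')$ is a factorization
of $\dist\cdot(C\otimes f)$. By~\eqref{eq:tensor} and the strength law in $T$,
\[
  C\otimes s=(C\otimes[\id,s])\cdot(C\otimes g)\cdot(C\otimes u^\dagger)
            =[\id,C\otimes s]\cdot g'\cdot(u')^\dagger .
\]
Hence $C\otimes s=(\dist\cdot(C\otimes f))^\ddagger$.

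\medskip\noindent\emph{Codiagonal.} Let $f\colon X\to_M V$ with $V=(Y+X)+X$,
and put $r=f^\ddagger$ and $s=r^\ddagger$. Let $Z=Y+\Sigma MV$ and
$g=[\inl\cdot\inl,\op]\colon Z\to_M V$. Reordering the summands in
$f=[\id,\op]\cdot\hat f$ gives a base morphism $u\colon X\to_T(Z+X)+X$ with
\[
  f=[[g,\inl\cdot\inr],\inr]\cdot u .
\]
Thus $([g,\inl\cdot\inr],u)$ is a factorization of $f$, and we obtain
\begin{align*}
  r&=[\id,r]\cdot[g,\inl\cdot\inr]\cdot u^\dagger
    =[[\id,r]\cdot g,\inr]\cdot u^\dagger,\\
  \nabla\cdot f&=[[\nabla\cdot g,\inr],\inr]\cdot u
    =[\nabla\cdot g,\inr]\cdot\nabla\cdot u .
\end{align*}
The morphisms $[\id,r]\cdot g=[\inl,[\id,r]\cdot\op]$ and
$\nabla\cdot g=[\inl,\nabla\cdot\op]$ are guarded. So
$([\id,r]\cdot g,u^\dagger)$ is a factorization of $r$, and
$(\nabla\cdot g,\nabla\cdot u)$ is a factorization of $\nabla\cdot f$. Now
\begin{align*}
  s&=[\id,s]\cdot[\id,r]\cdot g\cdot u^{\dagger\dagger}
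    &&\by{\eqref{eq:def} for $r$}\\
   &=[[\id,s],s]\cdot g\cdot u^{\dagger\dagger}
    &&\by{fixpoint: $[\id,s]\cdot r=s$}\\
   &=[\id,s]\cdot\nabla\cdot g\cdot(\nabla\cdot u)^\dagger .
    &&\by{codiagonal in $T$}
\end{align*}
Hence $s=(\nabla\cdot f)^\ddagger$.

\medskip\noindent\emph{Extension.} A base morphism $u\colon X\to_T Y+X$ has the
factorization $(\inl,u)$. Hence
$u^\ddagger=[\id,u^\ddagger]\cdot\inl\cdot u^\dagger=u^\dagger$ in $\BC_M$.

\medskip\noindent\emph{Uniqueness.} Let $\circ$ be any complete Elgot monad
structure on $M$ that extends $\dagger$. By Lemma~\ref{lem:twostep},
$f^\circ=(g\cdot u^\circ)^\circ=(g\cdot u^\dagger)^\circ$. The fixpoint law for
$\circ$ now gives $f^\circ=[\id,f^\circ]\cdot g\cdot u^\dagger$, so
$f^\circ=f^\ddagger$ by~\eqref{eq:def}.
\end{proof}

\begin{rem}
Products were used only to deal with strength. Omitting the parameter $C$
throughout proves the corresponding theorem for monads and functors without
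strength, on any category with finite coproducts.
\end{rem}

\section{The Universal Property of Coinductive Resumptions}\label{sec:sums}

The second result of~\cite{GRSJ18} says that $M$ arises from $T$ by freely
adjoining $\Sigma$. By Theorem~\ref{thm:main}, $\ext$ is a morphism of complete
Elgot monads. By~\eqref{eq:op}, $\iota=\op\,\Sigma\eta^\nu\colon\Sigma\to M$ is
a strong natural transformation.

\begin{thm}\label{thm:univ}
Under Assumption~\ref{asm}, let $\sigma\colon T\to S$ be a morphism of complete
Elgot monads, and let $\upsilon\colon\Sigma\to S$ be a strong natural
transformation. Then exactly one morphism of complete Elgot monads
$\xi\colon T_\Sigma\to S$ satisfies $\xi\,\ext=\sigma$ and
$\xi\iota=\upsilon$.
\end{thm}

We use one more law, whose derivability is due to \'Esik and
Goncharov~\cite{EsikGoncharov16}.

\begin{lem}[Dinaturality]\label{lem:dinat}
In a complete Elgot monad $S$, all $a\colon X\to_S Y+Z$ and
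$b\colon Z\to_S Y+X$ satisfy
$([\inl,b]\cdot a)^\dagger=[\id,([\inl,a]\cdot b)^\dagger]\cdot a$.
\end{lem}
\begin{proof}
Let $e=[(\id+\inr)\cdot a,(\id+\inl)\cdot b]\colon X+Z\to_S Y+(X+Z)$. Then
$e=[\id+\inl,\inr]\cdot q$ for
\[
  q=[(\inl+\inr)\cdot a,\inl\cdot b]\colon X+Z\to_S(Y+X)+(X+Z),
\]
so $e^\dagger=((\id+\inl)\cdot q^\dagger)^\dagger$ by Lemma~\ref{lem:twostep}.
The fixpoint law gives $q^\dagger\cdot\inr=b$ and then
$q^\dagger\cdot\inl=[\inl,b]\cdot a$. Uniformity along $\inl$ therefore yields
$e^\dagger\cdot\inl=([\inl,b]\cdot a)^\dagger$. Symmetrically,
$e^\dagger\cdot\inr=([\inl,a]\cdot b)^\dagger$. Finally,
$e^\dagger\cdot\inl=[\id,e^\dagger\cdot\inr]\cdot a$ by the fixpoint law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
For $c\colon Z\to_T Y+\Sigma Z$ put
$c^S=(\id+\upsilon)\cdot\sigma c\colon Z\to_S Y+Z$. As in~\cite{GRSJ18}, we
take $\zeta=\out^S$ and $\xi=\zeta^\dagger\colon MY\to_S Y$. If $h=\coit c$,
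then $\zeta\cdot h=(\id+h)\cdot c^S$ by naturality of $\upsilon$, where $h$ is
read as a pure morphism. Uniformity and the fixpoint law in $S$ thus give
\begin{equation}\label{eq:xi}
  \xi\coit c=(c^S)^\dagger,\qquad
  \xi f=[\id,\xi\cdot\upsilon]\cdot\sigma\hat f
  \quad\text{for }f\colon X\to MY .
\end{equation}
The second equation yields $\xi\eta^\nu=\eta$, $\xi\,\ext=\sigma$ and
$\xi\iota=\xi\cdot\upsilon\cdot\Sigma\eta^\nu
=(\xi\eta^\nu)\cdot\upsilon=\upsilon$.

\medskip\noindent\emph{Naturality and strength.} For $p\colon X\to Y$ we have
$Mp=\coit((p+\id)\cdot\out)$ by~\eqref{eq:lift}. Hence
$\xi\,Mp=((p+\id)\cdot\zeta)^\dagger=p\cdot\xi$, so $\xi$ is natural.
By~\eqref{eq:strength}, $\tau^\nu=\coit c$ for
$c=(\id+\rho)\cdot\dist\cdot(C\otimes\out)$. As $\sigma$ and $\upsilon$ are
strong, $c^S=\dist\cdot(C\otimes\zeta)$. Hence $\xi\tau^\nu=C\otimes\xi$ by the
strength law in $S$, so $\xi$ is strong.

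\medskip\noindent\emph{Guarded iteration and Kleisli lifting.} Let
$g=\gamma\cdot v\colon X\to_M Y+X$ be guarded, and put
$b=(\id+\upsilon)\cdot\sigma v\colon X\to_S Y+M(Y+X)$. The second equation
of~\eqref{eq:xi} gives $[\inl,\xi]\cdot b=\xi g$. Therefore
\begin{align*}
  \xi\,[\id,g^\ddagger]^\sharp
  &=([[\inl,b],\inr]\cdot\zeta)^\dagger
    &&\by{Lemma~\ref{lem:unique}, \eqref{eq:xi}}\\
  &=([\inl,b]\cdot\xi)^\dagger &&\by{Lemma~\ref{lem:twostep}}\\
  &=[\id,(\xi g)^\dagger]\cdot\xi . &&\by{Lemma~\ref{lem:dinat}}
\end{align*}
Precomposing with $\eta^\nu\inr\colon X\to M(Y+X)$ gives
$\xi g^\ddagger=(\xi g)^\dagger$. Next take $g=\inl\cdot k$ with
$k\colon X\to_M Y$, so that $g^\ddagger=k$ and $(\xi g)^\dagger=\xi k$.
Precomposing with $M\inr$ then gives $\xi k^\sharp=\xi k\cdot\xi$. Thus $\xi$
is a strong monad morphism.

\medskip\noindent\emph{Unrestricted iteration.} Let $(g,u)$ be a factorization
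of $f$. By Lemma~\ref{lem:twostep} in $M$, the guarded case, and
Lemma~\ref{lem:twostep} in $S$,
\[
  \xi f^\ddagger=\xi(g\cdot u^\dagger)^\ddagger
  =(\xi g\cdot(\sigma u)^\dagger)^\dagger
  =([\xi g,\inr]\cdot\sigma u)^\dagger=(\xi f)^\dagger .
\]

\medskip\noindent\emph{Uniqueness.} Let $t\colon MY\to_M Y$ be the
$\BC$-identity of $MY$, read as a Kleisli morphism. The morphism
$e=(\id+\iota)\cdot\out\colon MY\to_M Y+MY$ is guarded by
Lemma~\ref{lem:guard}. We have $t\cdot\iota=\op$ by~\eqref{eq:op}, and hence
$[\id,t]\cdot e=[\id,\op]\cdot\hat t=t$. So $t=e^\ddagger$. Any $\xi'$ as in
the statement therefore satisfies
$\xi'=\xi't=(\xi'e)^\dagger=\zeta^\dagger=\xi$.
\end{proof}

\begin{cor}
Suppose that there is an initial complete Elgot monad $L$ on $\BC$, and that
$L_\Sigma$ exists. Then $L_\Sigma$ is the free complete Elgot monad on
$\Sigma$, and $T_\Sigma$ is the coproduct of $T$ and $L_\Sigma$ among complete
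Elgot monads.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:univ} for $L$. It identifies strong natural
transformations $\Sigma\to S$ with morphisms $L_\Sigma\to S$, so the second
claim is Theorem~\ref{thm:univ} for $T$.
\end{proof}

\section{Related Work}\label{sec:related}

Theorems~\ref{thm:main} and~\ref{thm:univ} and the corollary are due to
Goncharov, Rauch, Schr\"oder and Jakob~\cite{GRSJ18}; our contribution lies in
the proofs. Their $\diamondsuit f$ is our $g\cdot u^\dagger$ for the
factorization $(\gamma,w)$. The definition of $\xi$, the reduction to guarded
morphisms in Section~\ref{sec:sums}, and both uniqueness arguments follow
theirs. The difference is in the verification of the laws. A fixed
factorization has to be recomputed after every operation on $f$, whereas
\eqref{eq:def} lets us keep whichever factorization the operation produces. For
the codiagonal law this is the factorization of $f^\ddagger$ with base part
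$u^\dagger$.

The second proof of preservation of Elgot monads~\cite{GSRP19} is part of a
larger theory, for monads without strength, which describes Elgot monads as
iteration-congruent retracts of guarded iterative monads. That theory also
covers parametrized monads, which we do not treat. The closure properties in
Lemma~\ref{lem:guard} are concrete counterparts of its axioms of guardedness.
Our proof uses none of its results, and no final coalgebras besides those in
the statement of the theorem. Levy and Goncharov~\cite{LevyGoncharov19} extend
the universal property to guarded Elgot monads, whose iteration may be partial.

The idea of solving the unguarded part of a system first is classical. It is
used to remove unguarded recursion in process algebra~\cite{Milner84}, and to
extend the partial iteration of a pointed iterative theory to a total
one~\cite{BloomEsik93}. The closest general result we know of is the dagger
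extension theorem of \'Esik and Hajgat\'o~\cite{EsikHajgato11}; see
also~\cite[Chapter~3]{Hajgato14}. It combines unique solutions for a class of
morphisms with a given iteration on a subtheory, and is a precursor of our use
of factorizations. It concerns Lawvere theories, and we do not invoke it.

The monad structure of $T_\Sigma$ and the unique solvability of guarded
definitions are due to Uustalu~\cite{Uustalu03}; see also Pir\'og and
Gibbons~\cite{PirogGibbons14}. The strength was constructed in~\cite{GRSJ18}.
Lemma~\ref{lem:corec}, and the view of $T_\Sigma X$ as an algebra for both $T$
and $\Sigma$, can be found in the work of Goncharov, Milius and
Rauch~\cite{GMR16}. The exchange of $\Phi$ and $\Psi$ in
Lemma~\ref{lem:unique} is the familiar rolling rule for fixpoints.

\section{Conclusions}\label{sec:concl}

We have proved that the coinductive generalized resumption transformer
preserves complete Elgot monads, and that it freely extends them, by factoring
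recursive definitions into a base part and a guarded part. Finality is needed
to construct the monad and to solve guarded definitions. After that,
Lemma~\ref{lem:fact} reduces each law of iteration in $T_\Sigma$ to the same
law in $T$. It would be interesting to see whether the method gives equally
short proofs in the more general settings of~\cite{GSRP19}
and~\cite{LevyGoncharov19}.

\end{document}
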